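\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Fc}{F^{\mathrm{cub}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Necessary and sufficient conditions for decay of small solutions to cubic Klein-Gordon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
For cubic Klein-Gordon systems in one space dimension with arbitrary masses and small Schwartz data, we determine exactly when the solutions are global and decay at the free rate, and exactly when they gain the factor $(\log t)^{-1/2}$ in $L^p$. Both answers are stability properties of a limit system of ordinary differential equations. We also find the asymptotic profile, prove matching lower bounds, and answer a question of Kim and Sunagawa on the decay of derivatives in the negative. Finally, we exhibit a system whose limit system has only convergent orbits, but which blows up for arbitrarily small data.

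\section{Introduction}

The subject of this paper is the initial value problem
\begin{align}
&(\Box+m_j^2)u_j=F_j(u,\pa_tu,\pa_xu),\qquad t>0,\ x\in\R,\ j=1,\dots,N,\label{eq}\\
&u(0,x)=\eps f(x),\qquad \pa_tu(0,x)=\eps g(x).\label{data}
\end{align}
Here $\Box=\pa_t^2-\pa_x^2$, the masses $m_j$ are positive, and $f,g$ are $\R^N$-valued Schwartz functions. We write $U=(u,\pa_tu,\pa_xu)$ and assume that $F:\R^{3N}\to\R^N$ is smooth with $F(U)=O(|U|^3)$ at the origin. We ask for which $F$ the solution is global and obeys the free decay estimate
\begin{equation}\label{free}
\|U(t)\|_{L^p}\le C\eps(1+t)^{-(1/2-1/p)},\qquad 2\le p\le\infty,
\end{equation}
and for which $F$ it obeys, with $k=0$ or $k=1$,
\begin{equation}\label{log}
\sum_{|I|\le k}\|\pa_{t,x}^Iu(t)\|_{L^p}\le C\frac{(1+t)^{-(1/2-1/p)}}{\sqrt{\log(2+t)}}.
\end{equation}

For a single equation, small solutions may blow up (see \cite[Proposition 7.8.8]{Hor}). Delort \cite{De} obtained global existence and a logarithmic phase correction under a structural condition; see also \cite{LS}, and \cite{HN,St} for data without compact support. Sunagawa \cite{Su4} extended this to dissipative nonlinearities. More recently, Nishii \cite{Ni} classified the dissipative scalar equations and proved $L^p$ estimates for each class.

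For systems, \eqref{free} can fail even for global solutions \cite{Su2,MSU}. The complex equation $(\Box+1)u=|u|^2u$ was treated in \cite{Su3,Se}. The general results closest to ours are those of Kim and Sunagawa \cite{KS} for equal masses and of Kim \cite{Kim} for different masses. For compactly supported data, they prove \eqref{free} if some positive Hermitian form is non-increasing along the limit system \eqref{ode} below, and \eqref{log} if this form decreases at a definite rate. Masaki and Sugiyama \cite{MS} showed that the rate \eqref{log} with $k=1$, $p=\infty$ cannot be improved.

For other equations, conditions on the orbits of the limit system have been used in place of quadratic forms. Katayama and Sakoda \cite{KaSa} obtained global existence and asymptotics for Schr\"odinger systems under a boundedness condition on the orbits, and Masaki \cite{Ma} treated Schr\"odinger systems with a quartic conserved quantity. Keir \cite{Ke} proved global existence for wave systems whose asymptotic system is bounded and stable under perturbations. In the opposite direction, Kadar \cite{Kad} gave counterexamples to a form of the weak null conjecture for waves. The sufficiency part of Theorem~\ref{T1} and the expansion in Theorem~\ref{T2} are Klein-Gordon counterparts of \cite{KaSa}.

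Our purpose is to replace the sufficient conditions of \cite{KS,Kim} by conditions that are both necessary and sufficient, and to remove the assumption of compact support. We also show that global existence alone, unlike decay, cannot be characterized by the limit system.

\section{Main Results}

Let $\Fc$ be the cubic Taylor polynomial of $F$. For $z\in\R$ put $\omega=(\omega_0,\omega_1)=(\cosh z,\sinh z)$ and $y=\tanh z$. Functions of $z$ are also regarded as functions of $y\in(-1,1)$, and $L^p_y$ refers to the measure $dy$. For $Y\in\C^N$ we write $mY=(m_jY_j)_j$ and $e^{im\vartheta}Y=(e^{im_j\vartheta}Y_j)_j$, and we set
\begin{align*}
W(Y,\omega)&=\bigl(\re Y,\,-\omega_0\im(mY),\,\omega_1\im(mY)\bigr),\\
\Phi_j(Y,\omega)&=\lim_{T\to\infty}\frac1{m_jT}\int_0^Te^{-im_j\vartheta}\Fc_j\bigl(W(e^{im\vartheta}Y,\omega)\bigr)\,d\vartheta .
\end{align*}
Then $\Phi$ is a homogeneous cubic polynomial in $(Y,\overline Y)$ with coefficients of size $O(\omega_0^3)$. When all $m_j=1$ it is the function $\Phi$ of \cite{KS}. The \emph{limit system} is
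\begin{equation}\label{ode}
\frac{dY}{ds}=-i\Phi(Y,\omega).
\end{equation}
Its flow $\varphi^z_s$ satisfies $\varphi_s^z(\lambda Y)=\lambda\varphi^z_{\lambda^2s}(Y)$ for $\lambda>0$. Our basic condition is the following.

\begin{itemize}
\item[(S)] The flow exists for all $s\ge0$, and there are $K\ge1$ and $\mu\ge0$ such that $|\varphi^z_s(Y)|\le K\omega_0^{\mu}|Y|$ for all $s\ge0$, $z\in\R$, $Y\in\C^N$.
\end{itemize}
The hypothesis of \cite[Theorem 2.1]{KS} is that $\im\jb{\Phi(Y,\omega),AY}_{\C^N}\le0$ for a positive Hermitian matrix $A$. It implies (S) with $\mu=0$.

Put $\|(f,g)\|_n=\sum_{i\le n+1}\|(1+|x|)^{n+2}\pa_x^i(f,g)\|_{L^2}$. We say that a statement holds \emph{for small data} if there are $n$ and $\eps_0>0$ such that it holds whenever $\|(f,g)\|_n\le1$ and $0<\eps\le\eps_0$, with constants independent of $f$, $g$ and $\eps$.

\begin{thm}\label{T1}
The following are equivalent.
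\begin{itemize}
\item[\rm(i)] Condition {\rm(S)} holds.
\item[\rm(ii)] For small data, \eqref{eq}--\eqref{data} has a global solution, and it satisfies \eqref{free}.
\item[\rm(iii)] For each bounded subset $\mathcal B$ of $C_0^\infty$ there is $C$ such that, for every $(f,g)\in\mathcal B$ and all sufficiently small $\eps$, the solution is global and satisfies \eqref{free} with $p=\infty$.
\end{itemize}
\end{thm}

In $|x|<t$ we use the coordinates $t=\tau\omega_0$, $x=\tau\omega_1$, so that $y=x/t$. Put $\beta_0=1$ if $F=\Fc$, and $\beta_0=1/2$ otherwise. With $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, the amplitude of the free solution with data $(f,g)$ is
\begin{equation}\label{Psi}
\Psi_j(z)=\frac{e^{i\pi/4}}{\sqrt{2\pi m_j}}\Bigl(m_j\omega_0\hat f_j(-m_j\omega_1)-i\hat g_j(-m_j\omega_1)\Bigr).
\end{equation}

\begin{thm}\label{T2}
Assume {\rm(S)}, and let $\kappa>0$ and $\gamma<\beta_0$. For small data there is a continuous function $Y_+:\R\to\C^N$ with $|Y_+(z)|\le C\eps\omega_0^{-\kappa}$ such that
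\begin{equation}\label{prof}
\Bigl\|U(t)-{\bf 1}_{|x|<t}\,\tau^{-1/2}W\bigl(e^{im\tau}\varphi^z_{\log t}(Y_+(z)),\omega\bigr)\Bigr\|_{L^p}\le C\eps t^{-(1/2-1/p)-\gamma}
\end{equation}
for $t\ge1$ and $2\le p\le\infty$. For fixed $(f,g)\ne0$ we have $Y_+\not\equiv0$, and $\eps^{-1}Y_+\to\Psi$ pointwise as $\eps\to0$. If in addition $F=\Fc$ and $(f,g)$ has compact support, then the support of $Y_+$ is not compact.
\end{thm}

Logarithmic decay is governed by the two functions
\[
D(z)=\sup_{Y\in\C^N}|\varphi^z_1(Y)|\in(0,\infty],\qquad \Lambda(z)=\max_{|Y|=1}|\Phi(Y,\omega)|\le C\omega_0^3 .
\]
By scaling, $D(z)$ is the best constant in $|\varphi_s^z(Y)|\le D(z)s^{-1/2}$.

\begin{thm}\label{T3}
Assume {\rm(S)}, and let $k\in\{0,1\}$ and $2\le p\le\infty$.
\begin{itemize}
\item[\rm(a)] The estimate \eqref{log} holds for small data if and only if $\omega_0^{k+1/2}D\in L^p_y$.
\item[\rm(b)] If $D\le C\omega_0^\nu$ for some $\nu$, then for each $\gamma<1/2$ the estimate \eqref{log} holds for small data with $(\log(2+t))^{\gamma}$ in the denominator.
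\item[\rm(c)] For small data with $(f,g)\neq0$,
\[
\liminf_{t\to\infty}t^{1/2-1/p}\sqrt{\log t}\,\|\pa_t^ku(t)\|_{L^p}\ge c\bigl\|\omega_0^{k+1/2}\Lambda^{-1/2}{\bf 1}_{\{Y_+\ne0\}}\bigr\|_{L^p_y}>0,
\]
where $c>0$ depends only on the masses.
\end{itemize}
\end{thm}

The hypotheses of Theorems 2.2 and 2.3 of \cite{KS} give $D\le C\omega_0^{-1/2}$ and $D\le C\omega_0^{-3/2}$, respectively, so those theorems are contained in (a). For the strongest estimate the criterion becomes purely qualitative. Note that $\omega_0^{-3}\Phi(Y,\omega)$ extends continuously to a function $\Phi^\sharp(Y,y)$ on $\C^N\times[-1,1]$.

\begin{cor}\label{C1}
The solution is global and satisfies \eqref{log} with $k=1$, $p=\infty$ for small data if and only if, for each $y\in[-1,1]$, every solution of $dY/ds=-i\Phi^\sharp(Y,y)$ exists for all $s\ge0$ and tends to $0$. In this case \eqref{free} and \eqref{log} hold for all $p\in[2,\infty]$.
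\end{cor}

One might hope that boundedness of each orbit of \eqref{ode} gives at least global existence. This is false. Put $Q(v,w)=vw+\pa_tv\,\pa_tw-\pa_xv\,\pa_xw$ and consider
\begin{equation}\label{cex}
\left\{\begin{aligned}
(\Box+1)u_1&=0,\\
(\Box+1)u_2&=-Q(u_1,u_1)\pa_tu_2,\\
(\Box+1)u_3&=Q(u_2,u_2)\pa_tu_1-Q(u_1,u_1)\pa_tu_3,\\
(\Box+1)u_4&=Q(u_3,u_3)\pa_tu_1-Q(u_1,u_1)\pa_tu_4,\\
(\Box+1)u_5&=Q(u_1,u_4)\pa_tu_5,\\
(\Box+4)u_6&=u_1(u_5^2+u_6^2).
\end{aligned}\right.
\end{equation}

\begin{thm}\label{T4}
Every solution of the limit system of \eqref{cex} exists for all $s\ge0$ and converges as $s\to\infty$. Nevertheless, there are data tending to $0$ in $C_0^\infty$ whose solutions blow up in finite time. The same is true if the last equation is replaced by $(\Box+1)u_6=u_1^2(u_5^2+u_6^2)$, so that all masses are equal.
\end{thm}

If the right-hand side of the last equation is deleted, then $\Phi$ is unchanged, and all solutions are global because the equations are successively linear. Hence no condition on $\Phi$ characterizes small data global existence.

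As an application, let $\nu\ge0$ and consider the following variant of the model system in \cite{Ma}:
\[
(\Box+1)u_1=(\pa_tu_2)^3-\nu(\pa_tu_1)^3,\qquad(\Box+1)u_2=-(\pa_tu_1)^3 .
\]
Up to the factor $\frac38\omega_0^3$, its limit system is $Y_1'=|Y_2|^2Y_2-\nu|Y_1|^2Y_1$, $Y_2'=-|Y_1|^2Y_1$. Thus $(|Y_1|^4+|Y_2|^4)'=-4\nu|Y_1|^6$, and (S) holds. For $\nu>0$, LaSalle's invariance principle shows that Corollary~\ref{C1} applies. On the other hand, for $\nu=0$ and a Hermitian matrix $A=(a_{ij})$,
\[
\re\jb{Y',AY}_{\C^2}=(a_{11}|Y_2|^2-a_{22}|Y_1|^2)\re(Y_1\overline{Y_2})+(\re a_{12})(|Y_2|^4-|Y_1|^4).
\]
This is nonpositive for all $Y$ only if $a_{11}=a_{22}=0$. By compactness of $\{A\ge0,\ \mathrm{tr}\,A=1\}$, the hypothesis of \cite{KS} fails for all small $\nu\ge0$.

\begin{rmk}
Remark 2.1 of \cite{KS} leaves open whether \eqref{log} holds with $k=1$ for the complex equation $(\Box+1)u=-|u|^2\pa_tu$. Here $\Lambda$ is comparable to $\omega_0$, so the lower bound in Theorem~\ref{T3}(c) is comparable to $\|\omega_0{\bf 1}_{\{Y_+\ne0\}}\|_{L^p_y}$. By Theorem~\ref{T2},
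\[
\sqrt{t\log t}\,\|\pa_tu(t)\|_{L^\infty}\to\infty\qquad(t\to\infty)
\]
for \emph{every} nonzero small datum with compact support. For $p<\infty$ our conclusion is slightly weaker: for no nonzero $(f,g)\in C_0^\infty$ does \eqref{log} hold with $k=1$ and a constant independent of $\eps$. Indeed, $\Psi$ is analytic, hence nonzero almost everywhere, and $\omega_0\notin L^2_y$. So the lower bound tends to infinity as $\eps\to0$, by Fatou's lemma.
\end{rmk}

\begin{rmk}
For $N=1$, Theorem~\ref{T3}(b) applies under each of the conditions (B$_1$)--(B$_3$) of \cite{Ni}. It gives any logarithmic exponent below $1/2$ for $u$ and its derivatives and for all $p$, in place of the exponents $1/p$, $1/(2p)$ and $1/(3p)$ obtained there. The special case $F=-u^2\pa_tu$, for $\pa_tu$, is due to Murakami; see \cite{Ni}.
\end{rmk}

Section~\ref{S3} sets up the reduction to \eqref{ode}, and Section~\ref{S4} justifies it by an a priori estimate that uses no structure of $F$. Theorems~\ref{T1}--\ref{T3} and Corollary~\ref{C1} are proved in Section~\ref{S5}, except for the last assertion of Theorem~\ref{T2}, which is proved in Section~\ref{S6}. Section~\ref{S7} contains the proof of Theorem~\ref{T4}. We write $\jb t=1+t$.

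\section{Reduction of the Problem}\label{S3}

By the standard local theory, \eqref{eq}--\eqref{data} has a unique maximal solution in $C^\infty([0,T^*);\mathcal S)$, and $\|U(t)\|_{L^\infty}$ is unbounded if $T^*<\infty$. On a fixed bounded time interval, $\eps^{-1}U$ converges uniformly to the corresponding free solution as $\eps\to0$.

We use Klainerman's vector fields $\Gamma=(\pa_t,\pa_x,Z)$, where $Z=x\pa_t+t\pa_x$. They commute with $\Box$, and $[Z,\pa_t]=-\pa_x$, $[Z,\pa_x]=-\pa_t$. Put
\[
|w|_k=\sum_{|I|\le k}|\Gamma^Iw|,\qquad \rho=\bigl(1+(|x|-t)_+\bigr)^2 .
\]
In this section $m>0$ is a single mass, $w\in C^\infty([0,T);\mathcal S)$ is real-valued, and $h=(\Box+m^2)w$. Since $\rho_t=-|\rho_x|$, we have
\begin{equation}\label{en}
\frac d{dt}\int\rho^2(w_t^2+w_x^2+m^2w^2)\,dx\le2\int\rho^2w_th\,dx .
\end{equation}
Using $\pa_x=t^{-1}Z-y\pa_t$ twice, with $y=x/t$, gives
\begin{equation}\label{ell}
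w_{xx}=y^2w_{tt}+O(t^{-1}|w|_2)\qquad(|y|\le2).
\end{equation}

\begin{lem}\label{KS}
$\|w(t)\|_{L^\infty}^2\le C\jb t^{-1}\|\rho|w|_2\|_{L^2}^2+C\|w_x\|_{L^2}\|h\|_{L^2}$.
\end{lem}

\begin{proof}
For $t\le1$ this is the Sobolev inequality. For $t\ge1$ put $q=m^2w^2+w_t^2-w_x^2$. Then
\[
q_x=2w_xh+2t^{-1}(w_tZw_t-w_{tt}Zw),
\]
so $\|q\|_{L^\infty}$ obeys the asserted bound. Moreover,
\[
(t+x)(w_t^2-w_x^2)=2(w_t-w_x)Zw+(t-x)(w_t-w_x)^2 .
\]
Hence $m^2w^2\le q+Ct^{-1}\rho^2|w|_1^2$ for $x\ge0$, and by reflection for $x\le0$. The Sobolev inequality $\|\rho|w|_1\|_{L^\infty}\le C\|\rho|w|_2\|_{L^2}$ finishes the proof.
\end{proof}

Inside the light cone we follow \cite{De,LS,Su4,KS}. There $Z=\pa_z$ and
\[
\pa_t=\omega_0\pa_\tau-\frac{\omega_1}\tau Z,\qquad\pa_x=-\omega_1\pa_\tau+\frac{\omega_0}\tau Z,\qquad\Box=\pa_\tau^2+\frac1\tau\pa_\tau-\frac1{\tau^2}Z^2 .
\]
Define $\alpha[w]=e^{-im\tau}(1-im^{-1}\pa_\tau)(\sqrt\tau\,w)$. Along a ray $z=\mathrm{const}$ we use the variable $s=\log t$, so that $\pa_s=\tau\pa_\tau$. Direct computation gives
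\begin{align}
(w,w_t,w_x)&=\tau^{-1/2}W(e^{im\tau}\alpha[w],\omega)+O(\omega_0\tau^{-1}|w|_1),\label{rep}\\
\pa_s\alpha[w]&=-\frac ime^{-im\tau}\Bigl(\tau^{3/2}h+\tau^{-1/2}\bigl(Z^2-\tfrac14\bigr)w\Bigr).\label{aeq}
\end{align}
For the solution $u$ we write $\alpha=(\alpha[u_j])_j$, using the mass $m_j$ in the $j$-th component. For the free solution with data $(f,g)$, the method of stationary phase (see \cite[Section 7.2]{Hor}) gives $\alpha\to\Psi(z)$ as $t\to\infty$, locally uniformly in $z$.

\section{A Priori Estimate}\label{S4}

Fix an integer $L\ge200$ and put
\[
\theta=1/L,\qquad\beta=\beta_0-8\theta\ge1/4,\qquad l=2L+4,\qquad n=2l .
\]
Let $\Omega=\{t\ge1,\ |x|<t,\ \omega_0\le t^\theta\}$. Since $\omega_0^{-2}=1-y^2$, the ray with parameter $z$ enters $\Omega$ at $s=s_z:=L\log\omega_0$.

\begin{lem}\label{AP}
There are $\eta,\eps_1,C>0$ with the following property. Suppose that $\|(f,g)\|_n\le1$, $\eps\le\eps_1$ and
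\begin{equation}\label{H}
|U(t,x)|\le\eta\jb t^{-1/2}\qquad(0\le t<T,\ x\in\R).
\end{equation}
Then for $t<T$ we have
\begin{gather}
\|\rho|U|_n\|_{L^2}\le C\eps\jb t^\theta,\qquad|u|_{n-1}\le C\eps\jb t^{-1/2+\theta},\label{A1}\\
\bigl\||U(t)|_l\bigr\|_{L^p(\{1-y^2\le t^{-2\theta}\})}\le C\eps t^{-3/2+1/p+\theta}\qquad(t\ge1,\ 2\le p\le\infty),\label{A2}\\
|U-\tau^{-1/2}W(e^{im\tau}\alpha,\omega)|\le C\eps t^{-3/2+3\theta}\quad\text{in }\Omega.\label{A3}
\end{gather}
Moreover, there is a smooth function $b(s,z)$ on $\Omega\cap\{t<T\}$ with
\begin{equation}\label{A4}
\begin{gathered}
|b-\alpha|\le C\eps t^{-1+5\theta},\qquad|b(s_z,z)|\le C\eps e^{-\beta s_z},\\
|\pa_sb+i\Phi(b,\omega)|\le C\eps e^{-\beta s}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Put $\delta=\theta/(2n+4)$. We first assume in addition that
\begin{equation}\label{H2}
|U|_l\le\eta\jb t^{-1/2+\delta},
\end{equation}
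and remove this assumption in Step 3. The constants below do not depend on $\eta\le1$, $\eps\le1$ or $T$. By the chain rule,
\begin{equation}\label{leib}
|F(U)|_k\le C|U|^2|U|_k+C|U|_{[k/2]}^2|U|_{k-1}\qquad(k\le n),
\end{equation}
where $|U|_{-1}=0$.

\medskip\noindent\underline{(Step 1)}
Let $E_k^2$ be the sum of the energies in \eqref{en} of all $\Gamma^Iu_j$ with $|I|\le k$. Then $E_k$ is comparable to $\|\rho|U|_k\|_{L^2}$, and $E_n(0)\le C\eps$. By \eqref{en} and \eqref{leib},
\[
E_k'\le C\eta^2\jb t^{-1}E_k+C\jb t^{-1+2\delta}E_{k-1}.
\]
If $C\eta^2\le\delta$, induction on $k$ gives $E_k\le C\eps\jb t^{(2k+1)\delta}$ for $k\le n$. We apply Lemma~\ref{KS} to $\Gamma^Iu_j$ with $|I|\le n-1$, using $\||F|_n\|_{L^2}\le C\jb t^{-1+2\delta}E_n$. This gives $|u|_{n-1}\le C\eps\jb t^{-1/2+(2n+2)\delta}$. Hence \eqref{A1} holds, and $|F|_{n-2}\le C\eps\jb t^{-3/2+\theta}$.

\medskip\noindent\underline{(Step 2)}
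Let $t\ge1$. By \eqref{ell}, $m^2w=h-(1-y^2)w_{tt}+O(t^{-1}|w|_2)$ for $|y|\le2$. Therefore
\[
|u|_k\le C|1-y^2|\,|u|_{k+2}+C\eps t^{-3/2+\theta}\qquad(k\le n-3).
\]
Iterating $L$ times gives $|u|_{l+1}\le C\eps t^{-3/2+\theta}$ on the set $|1-y^2|\le t^{-2\theta}$, whose length in $x$ is $O(t)$. On the set $y^2-1\ge t^{-2\theta}$ we have $\rho\ge ct^{2-4\theta}$. By \eqref{A1} and the Sobolev inequality, the $L^2$ and $L^\infty$ norms of $|U|_l$ on this set are $O(\eps t^{-2+5\theta})$. This proves \eqref{A2}.

\medskip\noindent\underline{(Step 3)}
In $\Omega$ we have $\omega_0/\tau\le t^{-1+2\theta}$, so \eqref{rep} and \eqref{A1} give \eqref{A3}. For $k\le l$ put $\mathcal A_k=\omega_0^{3/2}\sum_{|I|\le k,\,j}|\alpha[\Gamma^Iu_j]|$. In the same way,
\[
t^{1/2}|U|_k\le C\mathcal A_k+C\eps t^{-1+3\theta}\quad\text{in }\Omega.
\]
At $s=s_z$, \eqref{A2} gives
\begin{equation}\label{entry}
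\mathcal A_k\le Ct^{1/2}\omega_0^2|U|_k\le C\eps t^{-1+3\theta}.
\end{equation}
By \eqref{aeq}, \eqref{leib} and \eqref{A1},
\[
\pa_s\mathcal A_k\le Ct^{3/2}|F|_k+C\eps t^{-1+3\theta}\le C\eta^2\mathcal A_k+C(t^{1/2}|U|_{k-1})^3+C\eps t^{-1+3\theta}.
\]
Put $\delta'=3^{-l}\delta$, and fix $\eta$ so small that $C\eta^2\le\delta'/2$. Induction on $k$ gives $t^{1/2}|U|_k\le C\eps t^{3^k\delta'}$ in $\Omega$. Combining this with \eqref{A2}, and with \eqref{A1} for $t\le1$, we get $|U|_l\le C\eps\jb t^{-1/2+\delta}$ everywhere. If $\eps_1$ is small, this improves \eqref{H2} by a factor $2$, and \eqref{H2} holds strictly at $t=0$. By continuity, \eqref{H2} holds on $[0,T)$.

\medskip\noindent\underline{(Step 4)}
By \eqref{H}, \eqref{A1} and \eqref{A3}, we have $|\alpha|\le C\min\{1,\eps t^\theta\}$ in $\Omega$. Also
\[
\tau^{3/2}\Fc(U)=\Fc\bigl(W(e^{im\tau}\alpha,\omega)\bigr)+O(\eps t^{-1+3\theta}),
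\]
and $\tau^{3/2}|F(U)-\Fc(U)|\le Ct^{3/2}|U|^4\le C\eps t^{-1/2+\theta}$. The latter term is absent if $F=\Fc$. Expanding the cubic polynomial in \eqref{aeq}, we find
\[
\pa_s\alpha=-i\Phi(\alpha,\omega)-i\sum_{\lambda\ne0}e^{i\lambda\tau}\Phi_\lambda(\alpha,\omega)+O(\eps t^{-\beta}).
\]
The sum is finite, and each $\Phi_\lambda$ is cubic in $(\alpha,\overline\alpha)$ with coefficients $O(\omega_0^3)$. In particular,
\begin{equation}\label{da}
|\pa_s\alpha|\le C\eps t^{4\theta}.
\end{equation}
Put $b=\alpha+\sum_{\lambda\ne0}(\lambda\tau)^{-1}e^{i\lambda\tau}\Phi_\lambda(\alpha,\omega)$. Then $|b-\alpha|\le C\eps t^{-1+5\theta}$, and \eqref{entry} gives the bound on $b(s_z,z)$. In $\pa_sb$ the oscillating sum cancels. The new terms, as well as $\Phi(b,\omega)-\Phi(\alpha,\omega)$, are $O(\eps t^{-1+8\theta})$. This proves \eqref{A4}.
\end{proof}

For a fixed pair $(f,g)$, the normalization $\|(f,g)\|_n\le1$ can be dropped at the price of constants depending on $(f,g)$.

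The next lemma shows that (S) already implies stability under the errors in \eqref{A4}. The idea is to compare $b$ with exact solutions issued backward in time.

\begin{lem}\label{SH}
Fix $z$, and suppose that $|\varphi_s^z(Y)|\le K_z|Y|$ for all $s\ge0$ and all $Y$. Let $b\in C^1([s_0,s_1))$ satisfy
\[
|b(s_0)|\le d,\qquad|b'+i\Phi(b,\omega)|\le de^{-\beta(s-s_0)}.
\]
If $\omega_0^3K_z^2d^2$ is smaller than a constant depending only on $\Phi$, then $|b|\le18K_zd$. If moreover $s_1=\infty$, there is a solution $Y$ of \eqref{ode} with $|b(s)-Y(s)|\le8de^{-\beta(s-s_0)}$.
\end{lem}

\begin{proof}
Note that $K_z\ge1$. By the smallness assumption, $\Phi(\cdot,\omega)$ has Lipschitz constant at most $1/8$ on the ball of radius $27K_zd$. Suppose that $|b|\le18K_zd$ on $[s_0,S]$, and let $Y^S$ solve \eqref{ode} with $Y^S(S)=b(S)$. As long as $Y^S$ stays in the ball, Gronwall's lemma gives
\[
|Y^S(s)-b(s)|\le\int_s^Se^{(s'-s)/8}\,d\,e^{-\beta(s'-s_0)}\,ds'\le8de^{-\beta(s-s_0)}\qquad(s\le S).
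\]
Thus $Y^S$ stays in the ball down to $s_0$, and $|Y^S(s_0)|\le9d$. The hypothesis on the flow now gives $|b(S)|=|Y^S(S)|\le9K_zd$. The first claim follows by continuity.

For $S<S'$, another application of Gronwall's lemma gives $|Y^S(s_0)-Y^{S'}(s_0)|\le8de^{-(S-s_0)/8}$. So $Y^S$ converges as $S\to\infty$, and the limit is the required solution.
\end{proof}

Conversely, the orbits of \eqref{ode} can be recovered from small solutions.

\begin{lem}\label{SL}
Fix $(f,g)$, a compact set $J\subset\R$ and $\sigma_0>0$, and put $T_\eps=e^{\sigma_0/\eps^2}$. Suppose that \eqref{H} holds on $[0,T_\eps]$ for all small $\eps$, and that $\varphi^z_\sigma(\Psi(z))$ exists for $0\le\sigma\le\sigma_0$ and $z\in J$. Then
\[
\lim_{t_1\to\infty}\limsup_{\eps\to0}\sup_{z\in J,\ t_1\le t\le T_\eps}\bigl|\eps^{-1}\alpha-\varphi^z_{\eps^2\log t}(\Psi(z))\bigr|=0 .
\]
\end{lem}

\begin{proof}
By \eqref{A4}, the function $\sigma\mapsto\eps^{-1}b(\sigma/\eps^2,z)$ solves \eqref{ode} on $[\eps^2\log t_1,\sigma_0]$ up to a forcing term whose $L^1(d\sigma)$ norm is $O(t_1^{-\beta})$. As $\eps\to0$ and then $t_1\to\infty$, its initial time tends to $0$ and its initial value tends to $\Psi(z)$, uniformly on $J$. The claim follows from continuous dependence for \eqref{ode} and the bound on $b-\alpha$.
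\end{proof}

\section{Proof of the Decay Estimates}\label{S5}

\noindent{\bf Proof of Theorem~\ref{T1}.}
Assume (S), and take $L\ge\max\{200,4(\mu+2)\}$. Under \eqref{H}, Lemma~\ref{SH} applies on each ray with
\[
s_0=s_z,\qquad K_z=K\omega_0^\mu,\qquad d=C\eps\omega_0^{-\beta L}\le C\eps\omega_0^{-\mu-2},
\]
provided that $\eps$ is small. It gives $|b|\le C\eps\omega_0^{-2}$. By \eqref{A1}--\eqref{A4}, we obtain $|U|\le C\eps\jb t^{-1/2}$ everywhere, which improves \eqref{H} for small $\eps$. Hence the solution is global and \eqref{free} holds for $p=\infty$. For finite $p$ we integrate this bound over $|x|\le t$ and use \eqref{A2} elsewhere, or \eqref{A1} if $t\le1$. Thus (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). Let $(f,g)$ belong to a bounded set $\mathcal B$, whose constant we denote by $C_{\mathcal B}$. Then \eqref{H} holds for small $\eps$. By \eqref{A3},
\begin{equation}\label{aU}
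|\alpha|\le C_mt^{1/2}|U|+O(\eps t^{-1+3\theta})\quad\text{in }\Omega,
\end{equation}
where $C_m$ depends only on the masses. Lemma~\ref{SL} therefore gives
\begin{equation}\label{nec}
|\varphi^z_\sigma(\Psi(z))|\le C_mC_{\mathcal B}
\end{equation}
for every $z$ and every $\sigma>0$ in the lifespan of this orbit.

Suppose that (S) fails. Since a non-global orbit is unbounded, there are $z_\nu$, $\sigma_\nu>0$ and unit vectors $Y^\nu$, for $\nu=1,2,\dots$, such that
\[
|\varphi^{z_\nu}_{\sigma_\nu}(Y^\nu)|\ge\nu\,\omega_0(z_\nu)^\nu .
\]
Fix an even function $\phi\in C_0^\infty$ with $\phi\ge0$ and $\phi\not\equiv0$. The Fourier transform of $\phi(x)\cos(\xi x)$ at $\pm\xi$ equals $\int\phi(x)\cos^2(\xi x)\,dx$, which is bounded below uniformly in $\xi$. So by \eqref{Psi} we can take $f_j^\nu$ and $g_j^\nu$ to be real multiples of $\phi(x)\cos(m_j\omega_1(z_\nu)x)$, with coefficients $O(\omega_0(z_\nu)^{-\nu})$, in such a way that
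\[
\Psi^\nu(z_\nu)=\omega_0(z_\nu)^{-\nu}Y^\nu .
\]
The $C^k$ norm of $(f^\nu,g^\nu)$ is at most $C_k\omega_0(z_\nu)^{k-\nu}$. Hence these data form a bounded subset of $C_0^\infty$. By scaling, the orbit of $\Psi^\nu(z_\nu)$ reaches size at least $\nu$. This contradicts \eqref{nec} for large $\nu$. \qed

\bigskip\noindent{\bf Proof of Theorem~\ref{T2}, except for its last assertion.}
Enlarge $L$ so that $L\ge4\kappa$ and $\beta_0-10\theta\ge\gamma$. Lemma~\ref{SH} gives a solution $Y(s,z)$ of \eqref{ode} with
\begin{equation}\label{aY}
|\alpha-Y|\le C\eps t^{-\beta}\quad\text{in }\Omega,\qquad|Y(s_z,z)|\le9d .
\end{equation}
It is continuous in $z$, because the convergence of $Y^S$ is locally uniform in $z$. Since $\omega_0^3d^2s_z\le C\eps^2$, it extends back to $s=0$ with $|Y|\le10d$ on $[0,s_z]$. Put $Y_+(z)=Y(0,z)$. Then $|Y_+|\le C\eps\omega_0^{-\kappa}$.

In $\Omega$, the difference in \eqref{prof} is $O(\eps t^{-1/2-\beta+2\theta})$ by \eqref{A3} and \eqref{aY}. In the rest of the cone we have $\omega_0\ge t^\theta$, so the profile is bounded by
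\[
C\eps t^{-1/2}\omega_0^{3/2-\beta L}\le C\eps t^{-1/2-\beta+2\theta}.
\]
Together with \eqref{A2}, this proves \eqref{prof} with the exponent $\beta_0-10\theta$ in place of $\gamma$.

For fixed $z$ and large $t_1$, \eqref{aY} gives $Y_+=\alpha|_{t=t_1}+O(\eps t_1^{-\beta}+\eps^3\log t_1)$. Hence $\eps^{-1}Y_+\to\Psi$. If $Y_+\equiv0$, then $\|U(t)\|_{L^2}\le C\eps t^{-1/4}$ by what we have just proved. On the other hand, the unweighted energy identity and \eqref{free} give $\|U(0)\|_{L^2}\le C\jb t^{C\eps^2}\|U(t)\|_{L^2}$. So $(f,g)=0$ if $\eps$ is small. \qed

\bigskip
For lower bounds we must rule out cancellation by the factor $e^{im\tau}$.

\begin{lem}\label{OSC}
Suppose that the hypotheses of Lemma~\ref{AP} hold with $T=\infty$. Let $J\subset(-1,1)$ be a compact interval, $k\in\{0,1\}$ and $2\le p\le\infty$. Then for $t\ge t_J$,
\[
t^{1/2-1/p}\|\pa_t^ku(t)\|_{L^p}\ge c\|\omega_0^{k+1/2}\alpha\|_{L^p_y(J)}-C_J\eps t^{-1/4},
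\]
where $c>0$ depends only on the masses.
\end{lem}

\begin{proof}
At fixed $t$ we have $\pa_y=\omega_0^2(Z-y\pa_s)$, and $Z\alpha=\alpha[Zu]$. So $|\pa_y\alpha|\le C_J\eps t^{4\theta}$ on $J$, by \eqref{A1} and \eqref{da}. Divide $J$ into intervals $I$ of length comparable to $t^{-1/3}$. On each of them, $\omega_0^{k+1/2}\alpha$ is constant up to an error $C_J\eps t^{-1/4}$.

Since $\tau=t\sqrt{1-y^2}$ satisfies $|\pa_y^2\tau|\ge t$, van der Corput's lemma gives $|\int_Ie^{2im_j\tau}dy|\le Ct^{-1/2}$. For large $t$ and any $\zeta\in\C$, the mean of $|\re(e^{im_j\tau}\zeta)|^2$ over $I$ is therefore at least $|\zeta|^2/4$. By H\"older's inequality, the $L^p$ mean of $\re(e^{im_j\tau}\zeta)$ is at least $|\zeta|/2$. We conclude by summing over $I$ and using \eqref{A3}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T3}.}
The components of the profile in \eqref{prof} that correspond to $\pa^Iu$, $|I|\le k$, are bounded by $Ct^{-1/2}\omega_0^{k+1/2}|\varphi^z_{\log t}(Y_+)|$. The bound $|\varphi_s^z|\le Ds^{-1/2}$ thus proves sufficiency in (a). For (b), with $0<\gamma<1/2$, we use instead
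\[
|\varphi_s^z(Y_+)|\le C(\omega_0^\nu s^{-1/2})^{2\gamma}(\omega_0^{\mu-\kappa})^{1-2\gamma}
\]
and take $\kappa$ large.

To prove necessity in (a), note that every $\Psi\in C_0^\infty(\R;\C^N)$ is the amplitude \eqref{Psi} of some real Schwartz data. Indeed, $(f_j,g_j)\mapsto(m_j^2-\pa_x^2)^{1/2}f_j-ig_j$ maps onto the complex Schwartz space. For these data and small $\eps$, we apply \eqref{log} and Lemmas~\ref{OSC} and \ref{SL} at $t=e^{1/\eps^2}$. Dividing by $\eps$ and letting $\eps\to0$, we obtain
\[
\|\omega_0^{k+1/2}\varphi_1^z(\Psi(z))\|_{L^p_y(J)}\le C,
\]
with $C$ independent of $\Psi$ and $J$.

The function $D_R(z)=\max_{|Y|\le R}|\varphi^z_1(Y)|$ is continuous and positive. So there is a step function $\Psi$ with $|\varphi_1^z(\Psi(z))|\ge D_R(z)/2$ on $J$. We make it smooth by changing it on a set of arbitrarily small measure, and deduce that $\|\omega_0^{k+1/2}D_R\|_{L^p_y(J)}\le2C$. Letting $R\to\infty$ and letting $J$ exhaust $(-1,1)$ proves (a).

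For (c), nonzero solutions of \eqref{ode} satisfy $\frac d{ds}|Y|^{-2}\le2\Lambda$. Hence
\[
\liminf_{s\to\infty}\sqrt s\,|\varphi_s^z(Y_+)|\ge(2\Lambda)^{-1/2}\qquad\text{wherever }Y_+\neq0 .
\]
The claim follows from \eqref{aY}, Lemma~\ref{OSC} and Fatou's lemma, since $\{Y_+\ne0\}$ is open and nonempty. \qed

\bigskip\noindent{\bf Proof of Corollary~\ref{C1}.}
Let $\psi_s^y$ be the flow of $-i\Phi^\sharp(\cdot,y)$, so that $\varphi_s^z=\psi^y_{\omega_0^3s}$. Suppose that all its orbits tend to $0$. We use a classical argument for homogeneous systems (see \cite{Ha}). By compactness of $\{|Y|=1\}\times[-1,1]$, there are $S$ and $K$ such that each orbit starting on the unit sphere reaches norm $1/2$ within time $S$, and has norm at most $K$ until then. By scaling, an orbit passes from norm $r$ to norm $r/2$ within time $Sr^{-2}$. Summing a geometric series gives
\[
|\psi_s^y(Y)|\le K\min\{|Y|,\,2\sqrt{S/s}\}.
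\]
Thus (S) holds and $D\le C\omega_0^{-3/2}$, so Theorems~\ref{T1} and \ref{T3} apply.

Conversely, assume global existence and \eqref{log} with $k=1$, $p=\infty$. For fixed data and small $\eps$, \eqref{H} holds: for large $t$ by \eqref{log}, and for bounded $t$ by the local theory. By \eqref{aU} and Lemma~\ref{SL}, every orbit of \eqref{ode} is $O(s^{-1/2})$ on its lifespan, and is therefore global. The proof of necessity in Theorem~\ref{T3}(a) used (S) only through \eqref{H} and the existence of the flow. It gives $D\le C\omega_0^{-3/2}$ almost everywhere, and hence everywhere, since $D$ is lower semicontinuous. Thus $|\psi_s^y(Y)|\le Cs^{-1/2}$ for $|y|<1$. By continuous dependence, this also holds for $y=\pm1$. \qed

\section{Support of the Profile}\label{S6}

We now prove the last assertion of Theorem~\ref{T2}. Let $F=\Fc$, and suppose that $Y_+=0$ for $|y|\ge y_0$, where $y_0<1$. We shall show that $U(t_0,\cdot)$ is real analytic for some $t_0$. For compactly supported data this forces $U(t_0)=0$ by finite propagation speed, and then $(f,g)=0$ by uniqueness. Below, $t\ge1$, and implied constants may depend on the solution unless we say otherwise.

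\medskip\noindent\underline{(Step 1)}
We proved \eqref{prof} with the exponent $1-10\theta\ge0.95$. Thus $\|U\|_{L^2(|y|\ge y_0)}=O(t^{-0.95})$. Fix $y_1\in(y_0,1)$. Cutting off smoothly in $y$ and interpolating with \eqref{A1}, we get $\|U\|_{H^2(|y|\ge y_1)}=O(t^{-3/4})$.

Let $w$ be a component of $U$, with mass $m$. Choose $q\in C_0^\infty(\R)$ equal to $m^2y^2/(1-y^2)$ for $|y|\le y_1$. By \eqref{ell}, the equation and \eqref{A1} in $|y|\le y_1$, and by the preceding bound elsewhere,
\[
\|w_{xx}+q(x/t)w\|_{L^2}=O(t^{-3/4}).
\]
Fix $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Take $\lambda\ge1$ with $\lambda^2\ge2\|q\|_{L^\infty}$ for all components, and let $P$ be the Fourier multiplier $1-\chi(\xi/\lambda)$. The commutator $[P,q(x/t)]$ has norm $O(1/t)$ on $L^2$, and $\|\pa_x^2Pw\|_{L^2}\ge\lambda^2\|Pw\|_{L^2}$. It follows that $\|Pw\|_{H^2}=O(t^{-3/4})$.

Write $U=V+R$ with $R=PU$. Then $\|R\|_{H^1}=O(t^{-3/4})$, and $V$ has spectrum in $[-2\lambda,2\lambda]$. Moreover, $\|V\|_{L^\infty}\le C\eps t^{-1/2}$, where $C$ is independent of $\lambda$ and of the solution.

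\medskip\noindent\underline{(Step 2)}
For $M>0$ put
\[
\|v\|_{(M)}=\bigl\|(\lambda+|\xi|)e^{\min(|\xi|,M)/\lambda}\hat v\bigr\|_{L^2}.
\]
The exponential weight is submultiplicative, so $\|vv'\|_{(M)}\le C_\lambda\|v\|_{(M)}\|v'\|_{(M)}$ uniformly in $M$. If $a$ has spectrum in $[-4\lambda,4\lambda]$, then
\[
\|av\|_{(M)}\le C\|a\|_{L^\infty}\|v\|_{(M)}
\]
with an absolute constant $C$. To see this, split $\hat v$ over intervals of length $\lambda$. The weight varies by a bounded factor over distances $O(\lambda)$, and the spectra of the resulting products have bounded overlap.

Let $\Pi$ be the projection onto $|\xi|>6\lambda$. Then $\Pi F(V)=0$ and $\Pi U=\Pi R$. For each $M$ we have $\|R\|_{(M)}=O(t^{-3/4})$. The energy inequality, integrated from $t=\infty$, therefore gives
\[
\|R(t)\|_{(M)}\le C_1t^{-3/4}+C\int_t^\infty\|F(V+R)-F(V)\|_{(M)}\,dt'.
\]
Here $C$ depends only on the masses, and $C_1$ does not depend on $M$.

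Put $X(t)=\sup_{t'\ge t}t'^{\,3/4}\|R(t')\|_{(M)}$, a finite continuous function. After enlarging $C_1$, the product estimates give
\[
X\le C_1+C\eps^2X+C_1t^{-1/4}(X^2+X^3),
\]
where $C$ is independent of $\lambda$ and of the solution. We may therefore assume that $C\eps^2\le1/2$. Since $X$ is bounded, $X\le3C_1$ for large $t$. There is $t_0$, independent of $M$, such that for $t\ge t_0$ the bound $X\le4C_1$ implies $X\le3C_1$. By continuity, $X(t_0)\le3C_1$. Letting $M\to\infty$ gives $e^{|\xi|/\lambda}\hat U(t_0)\in L^2$, so $U(t_0)$ is analytic. \qed

\section{Proof of the Blow-up Result}\label{S7}

With $'=(2/\omega_0)\,d/ds$, the limit system of \eqref{cex} is $Y_1'=Y_6'=0$ and
\begin{align*}
Y_2'&=-|Y_1|^2Y_2,&Y_3'&=|Y_2|^2Y_1-|Y_1|^2Y_3,\\
Y_4'&=|Y_3|^2Y_1-|Y_1|^2Y_4,&Y_5'&=\re(Y_1\overline{Y_4})Y_5 .
\end{align*}
Here $\Phi_6=0$ because the last nonlinearity contains only odd frequencies, while $m_6=2$. In the equal-mass variant it has no cubic part. If $Y_1=0$, the orbit is constant. Otherwise $Y_2,Y_3,Y_4$ decay exponentially and $Y_5$ converges. This proves the first assertion of Theorem~\ref{T4}.

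To produce blow-up, we use a scaling symmetry to make the coefficient of $\pa_tu_5$ large while keeping the data small.

\medskip\noindent\underline{(Step 1)}
Choose $g_0\in C_0^\infty$, $g_0\ge0$, $g_0\not\equiv0$, such that $r(z)=\omega_0|\hat g_0(\omega_1)|^2/(4\pi)$ is maximal at $z=0$. This can be arranged by dilation, since $|\hat g_0(\xi)|^2\le\hat g_0(0)^2/(1+c\xi^2)$ for some $c>0$. Let $(u_1,\dots,u_4)$ solve the first four equations with $f=0$ and $g=(g_0,g_0,0,0)$. Then $\omega_0|\Psi_1|^2=2r$, and the orbit $Y=\varphi^z_\sigma(\Psi(z))$ satisfies
\[
B(\sigma,z):=\omega_0\re(Y_1\overline{Y_4})=2r(z)\,\Theta(r(z)\sigma),
\]
where $\Theta'(\varsigma)+\Theta(\varsigma)=(e^{-\varsigma}-e^{-2\varsigma})^2$ and $\Theta(0)=0$. The function $\Theta$ is increasing for small $\varsigma\ge0$. So for small $\sigma_0$ we have $0\le B(\sigma,z)\le B(\sigma,0)$ when $0\le\sigma\le2\sigma_0$. We put $B=0$ outside the cone.

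Take $L=200$ and $T=e^{\sigma_0/\eps^2}$. Under \eqref{H}, integrating \eqref{A4} directly gives $|b|\le C\eps\omega_0^{-L/4}$ for $t\le T$, if $\sigma_0$ is fixed small enough. As in Section~\ref{S5}, it follows that $|U|\le C\eps\jb t^{-1/2}$ on $[0,T]$ for this subsystem. Hence Lemmas~\ref{AP} and \ref{SL} apply to it.

Fix $M$ with $M\int_0^{\sigma_0}B(\sigma,0)\,d\sigma\ge8\sigma_0$, and put $\lambda=M^{1/4}\eps^{-1/2}$. The functions $(u_1,\lambda u_2,\lambda^2u_3,\lambda^4u_4)$ also solve the first four equations, and their data are $O(\eps^{1/2})$ in $C_0^\infty$. We take them as the first four components of our solution. The coefficient in the fifth equation is then
\[
a=M\eps^{-2}Q(u_1,u_4).
\]
By \eqref{A1}, $|a|_4\le C\jb t^{-1+2\theta}$. We claim that
\begin{equation}\label{conv}
\sup_{t\le T,\ x\in\R}\bigl|\jb ta-MB(\eps^2\log\jb t,z)\bigr|\to0\qquad(\eps\to0).
\end{equation}
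For $t\le t_1$ both terms tend to $0$, because $u_4$ has zero data and $B(0,z)=0$. For $t\ge t_1$, \eqref{A3} gives
\[
ta=M\eps^{-2}\omega_0\re(\alpha_1\overline{\alpha_4})+O(t^{-1+3\theta})\quad\text{in }\Omega.
\]
Where $\omega_0\ge R$ or $|x|\ge t$, both terms in \eqref{conv} are $O(R^{-1}+t_1^{-1/2})$, by \eqref{A2} and the decay of $b$ and $r$ in $z$. Where $\omega_0\le R$, Lemma~\ref{SL} applies. Letting $\eps\to0$, then $t_1\to\infty$, then $R\to\infty$ proves \eqref{conv}.

Put $\bar a(t)=M\jb t^{-1}B(\eps^2\log\jb t,0)$. For small $\eps$ and $t\le T$, \eqref{conv} gives
\begin{equation}\label{abar}
a(t,x)-\bar a(t)\le\theta\jb t^{-1},\qquad|a(t,0)-\bar a(t)|\le\theta\jb t^{-1}.
\end{equation}

\medskip\noindent\underline{(Step 2)}
Give $u_5$ the data $(0,\eps g_0)$, and write $u_5=\eps Gw$ with $G(t)=\exp(\frac12\int_0^t\bar a)$. By the choice of $M$, we have $G\ge cT^4$ on $[T-10,T]$. The function $w$ solves
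\[
(\Box+1)w=(a-\bar a)w_t+a_0w,\qquad a_0=\tfrac12a\bar a-\tfrac12\bar a'-\tfrac14\bar a^2 .
\]
It is supported in $|x|\le t+C$. There $|a-\bar a|_3\le C\jb t^{-1+2\theta}$ and $|a_0|_3\le C\jb t^{-2+2\theta}$. Define the energies $E_k$ of $w$ as in Section~\ref{S4}. By \eqref{en} and the first inequality in \eqref{abar},
\[
E_k'\le\bigl(\theta\jb t^{-1}+C\jb t^{-2+2\theta}\bigr)E_k+C\jb t^{-1+2\theta}E_{k-1}\qquad(k\le3).
\]
Thus $E_k\le C\jb t^{(2k+1)\theta}$, and Lemma~\ref{KS} gives $|w|_2\le C\jb t^{-1/2+7\theta}$. The constants are independent of $\eps$.

On the ray $x=0$, the function $v(t)=\sqrt t\,w(t,0)$ satisfies
\begin{equation}\label{veq}
v''+v=(a-\bar a)v'+O(t^{-2+9\theta})\qquad(1\le t\le T).
\end{equation}
Put $H=(v^2+v'^2)^{1/2}$. The second inequality in \eqref{abar} gives
\[
t^\theta H(t)\ge t_1^\theta H(t_1)-Ct_1^{-1+10\theta}\qquad(t_1\le t\le T).
\]
On $[0,t_1]$, the coefficients $a$ and $\bar a$ tend to $0$ uniformly as $\eps\to0$. So $H(t_1)$ tends to its value for the free solution, which is close to $|\Psi_1(0)|>0$ for large $t_1$. Fixing $t_1$ large and then taking $\eps$ small, we obtain $H\ge cT^{-\theta}$ on $[T-10,T]$.

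\medskip\noindent\underline{(Step 3)}
By stationary phase, $u_1=\eps t^{-1/2}(\re(e^{it}\Psi_1(0))+o(1))$ for $|x|\le1$ as $t\to\infty$. Hence there is a box $[t_2,t_2+1]\times[-1,1]$ with $t_2\in[T-10,T-1]$ on which
\[
u_1\ge h_0:=c\eps T^{-1/2}.
\]
On this box $|w_x|\le Ct^{-1}|w|_1$. Together with \eqref{veq}, this shows that $\sqrt t\,w$ differs by $O(T^{-1+7\theta})$ from a sinusoid in $t$ of period $2\pi$ and amplitude $H(t_2)$. Let $\zeta$ be a translate of a fixed nonzero, nonnegative test function, supported in the interior of the box. Then
\[
\iint\zeta^4u_5^2\,dx\,dt\ge c\eps^2T^{8-1-2\theta}\ge c\eps^2T^6 .
\]

Give $u_6$ zero data, and suppose that it exists up to time $T$. We test its equation against $\zeta^4$ and use $|(\Box+4)\zeta^4|\le C\zeta^2$:
\[
h_0\iint\zeta^4(u_5^2+u_6^2)\le C\iint\zeta^2|u_6|\le h_0\iint\zeta^4u_6^2+\frac C{h_0}.
\]
Hence $c\eps^2T^6\le Ch_0^{-2}=C\eps^{-2}T$. This is false for small $\eps$, since $T=e^{\sigma_0/\eps^2}$. So the solution blows up by time $T$. In the equal-mass variant, $h_0$ is replaced by $h_0^2$, and we reach the contradiction $c\eps^2T^6\le C\eps^{-4}T^2$. \qed

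\end{document}
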